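\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\P}{\boldsymbol{P}}
\renewcommand{\S}{\mathscr{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\wf}{\mathrm{wf}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title{Sharp Remainders in Time--Frequency Waterfilling for Linear Time-Varying
Channels and Nonstationary Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity of a linear time-varying Gaussian channel is known to obey a waterfilling formula
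in the time--frequency plane up to an error $o(r^2)$, where $r$ is the spreading factor, provided
that the Weyl symbol is a Schwartz function and the input energy is $O(r^2)$. Under the same
hypotheses we show that the error is an explicit multiple of $r^{-2}$, up to $o(r^{-2})$, at every
water level. The proof rests on a Szeg\H{o} theorem for test functions with corners, whose
remainder $O(r^{-2}\ln r)$ is optimal and needs no nondegeneracy condition. If the energy grows
like an arbitrary power of $r$, the error is $O(r^{2/3+\eta})$ for every $\eta>0$. The exponent $2/3$
cannot be lowered, and for every superpolynomial growth of the energy the formula fails for some
symbol. For energies $O(r^2)$ the original estimate holds for all Hilbert--Schmidt filters, without
any smoothness. The same results are proved for the rate distortion function of the associated
nonstationary source.
\end{abstract}
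\begin{IEEEkeywords}
Channel capacity, linear time-varying (LTV) channel, rate distortion function, Riesz means,
Szeg\H{o} theorem, waterfilling, Weyl symbol.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{W}{aterfilling} over the frequency axis gives the capacity of a time-invariant Gaussian
channel \cite{Gallager}, and reverse waterfilling gives the rate distortion function of a stationary
Gaussian source \cite{Berger}. For a linear time-varying (LTV) filter, the frequency axis has to be
replaced with the time--frequency plane. Hammerich \cite{Ham} carried this out for the filters
\begin{equation}\label{filter}
 (\P_rf)(t)=\frac1{2\pi}\iint p_r\Big(\frac{t+t'}2,\omega\Big)\e^{\i(t-t')\omega}f(t')\,\d t'\,\d\omega,
 \qquad p_r(t,\omega)=p(t/r,\omega/r),
\end{equation}
with Weyl symbol $p_r$ and spreading factor $r\ge1$. Let $C$ be the capacity at average input
energy $S$, let $R$ be the rate of the filtered white noise at distortion $D$, and let $C_\wf,R_\wf$ be
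the corresponding waterfilling integrals (see Section~\ref{Sec_model}). For $p$ in the Schwartz
space $\S$, $S=O(r^2)$ and $D=\Omega(r^2)$, he proved \cite[Ths.~2, 3]{Ham} that
\begin{equation}\label{old}
 C=C_\wf+o(r^2),\qquad R=R_\wf+o(r^2)\qquad(r\to\infty).
\end{equation}
He also observed numerically that for a Gaussian symbol the approximation is far better than
\eqref{old} suggests. Other rigorous work treats different models. Farrell and Strohmer
\cite{Farrell} estimate eigenvalues and mutual information by samples of a symbol when the spreading
function decays exponentially, and Jung \cite{Jung} proves a waterfilling formula for symbols that
are periodic in time. We know of no improvement of \eqref{old}.

We determine the error in \eqref{old} and the range of its validity. For the channel, our results
are as follows (Theorems~\ref{ThC} and~\ref{ThLimits}).
\begin{enumerate}
\item If $p\in\S$ and $S=O(r^2)$, then $C=C_\wf+\Gamma r^{-2}+o(r^{-2})$, where $\Gamma$ is an
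explicit bounded integral over the flooded region. No condition is placed on the water level.
\item If $p\in\S$ and $S=O(r^M)$ for some $M$, then $C=C_\wf+O(r^{2/3+\eta})$ for every $\eta>0$.
The exponent $2/3$ is optimal.
\item If $S$ is not polynomially bounded, then \eqref{old} fails for some $p\in C_c^\infty$.
\item If $S=O(r^2)$, then \eqref{old} holds for every $p\in L^2$, and the error is $O(1)$ when also
$\nabla p\in L^2$.
\end{enumerate}
The source is treated in Theorems~\ref{ThR} and~\ref{ThLimits}.

The difficulty is that the test functions in waterfilling are not smooth, and that their
singularity may lie at an arbitrarily degenerate critical value of $|p|^2$. For smooth test functions,
complete expansions are classical \cite{HR}, \cite{DS}. Sharp results for singular test functions
usually assume a noncritical level (e.g., \cite{Mikkelsen}), concern Schr\"odinger operators
\cite{FS}, or have remainders that depend on the volume of a layer around the level set
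\cite{Zielinski}. Our main tool, Lemma~\ref{LemKey}, has a remainder that is uniform over all smooth
symbols; to our knowledge it is new. Its proof uses the multiscale method of Ivrii \cite{Ivrii}, the
decomposition of Fefferman and Phong \cite{FP}, and a variational localization in the spirit of
Solovej and Spitzer \cite{SS}. The second-order coefficient for smooth test functions is known
\cite{CdV}, \cite{GS}. Item 2) is proved by an induction on scales; the exponent $2/3$ has a
precedent in H\"ormander's counting estimates \cite{Hor79}. Item 4) is a short application of the
Berezin--Lieb inequality \cite{Berezin}, \cite{Lieb}.

\section{Mathematical Preliminaries}\label{Sec_prel}
\subsection{Notation}
We write $z=(x,\xi)\in\R^2$, $\langle z\rangle=(1+|z|^2)^{1/2}$ and
$\{b,c\}=b_xc_\xi-b_\xi c_x$. For a function $b$ on $\R^2$, $b''$ is its Hessian matrix. The norms
$\|\cdot\|$, $\|\cdot\|_2$, $\|\cdot\|_1$ of an operator are the operator, Hilbert--Schmidt (HS)
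and trace norms, and $s_0\ge s_1\ge\ldots$ are its singular values. We put $y_+=\max\{y,0\}$,
$\ln_+y=(\ln y)_+$ and
\[
 h=r^{-2},\qquad L_h=1+\ln(1/h).
\]
A family of smooth functions on $\R^2$ is \emph{temperate} if there are $N$ and $K_\alpha$ such that
all its members satisfy $|\partial^\alpha b(z)|\le K_\alpha\langle z\rangle^N$ for all $\alpha$. A
\emph{cutoff family} is a family of real functions with supports in a fixed disc and uniform
bounds on each derivative. The symbol $O_\S(h^k)$ stands for $h^k$ times a member of a bounded
subset of $\S$. Constants implied by $O$, $\lesssim$, $\gtrsim$ and $\asymp$ are uniform in
$h\in(0,1]$ and over the families concerned.

\subsection{Fundamental Results}
The semiclassical Weyl quantization is
\[
 (\Op_h(c)f)(x)=\frac1{2\pi h}\iint c\Big(\frac{x+y}2,\xi\Big)\e^{\i(x-y)\xi/h}f(y)\,\d y\,\d\xi .
\]
We use the following standard facts \cite{Folland}, \cite[Chs.~7--9]{DS}, \cite[Ch.~4]{Zworski}.

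\emph{(F1) Covariance.} If $T$ is an affine map of $\R^2$ with $\det T>0$, a unitary operator
independent of $c$ conjugates $\Op_h(c)$ into $\Op_{h/\det T}(c\circ T)$. In particular,
$\P_r=\Op_1(p_r)$ is unitarily equivalent to $\Op_h(p)$.

\emph{(F2) Norms and traces.} We have
\[
 \|\Op_h(c)\|\le\frac{\|c\|_{L^1}}{\pi h},\qquad
 \|\Op_h(c)\|_2^2=\frac{\|c\|_{L^2}^2}{2\pi h},\qquad
 \|\Op_h(c)\|_1\lesssim\frac1h\sum_{|\alpha|\le3}\|\partial^\alpha c\|_{L^1}.
\]
For $c$ in a bounded subset of $\S$, also $\|\Op_h(c)\|\lesssim1$. If $\chi\in\S$, then
$\tr[\Op_h(\chi)\Op_h(b)]=(2\pi h)^{-1}\int\chi b$ whenever $b$ has bounded derivatives of all
orders or is a bounded function of $\xi$ alone.

\emph{(F3) Composition.} For temperate $b,c$, the operator $\Op_h(b)\Op_h(c)$ has the symbol
\[
 bc+\frac{\i h}2\{b,c\}-\frac{h^2}8(b_{xx}c_{\xi\xi}-2b_{x\xi}c_{x\xi}+b_{\xi\xi}c_{xx})+\ldots
\]
The remainder after $k\ge0$ terms is $h^k$ times a member of a temperate family. It is $O_\S(h^k)$
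if one of the factors is bounded in $\S$.

\emph{(F4) Coherent states.} Let $G_h(z)=(\pi h)^{-1}\e^{-|z|^2/h}$. The Gaussian coherent states
$\phi_z$ are unit vectors with
\[
 \langle\Op_h(c)\phi_z,\phi_z\rangle=(c*G_h)(z),\qquad
 \frac1{2\pi h}\int\chi(z)\langle\,\cdot\,,\phi_z\rangle\phi_z\,\d z=\Op_h(\chi*G_h).
\]
For $\chi=1$ the second operator is the identity.

\emph{(F5) Smooth functional calculus.} Let $a_h\sim a+ha_1+\ldots$ in $\S$ be real, let
$A_h=\Op_h(a_h)$, and let $g\in C_c^\infty((0,\infty))$. If $\chi\in C_c^\infty$ equals one near
$a^{-1}(\supp g)$, then $\|(1-\Op_h(\chi))g(A_h)\|_1=O(h^N)$ for all $N$. Moreover,
\begin{equation}\label{smooth}
 \tr g(A_h)=\frac1{2\pi h}\int\Big[g(a_h)-\frac{h^2}{24}\,g''(a)\det a''\Big]\d z+O(h^2).
\end{equation}
To obtain \eqref{smooth}, recall that the symbol of $g(A_h)$ is, up to order $h^2$,
\[
 g(a_h)-\frac{h^2}8g''(a)\det a''
 -\frac{h^2}{24}g'''(a)\,(a_{xx}a_\xi^2-2a_{x\xi}a_xa_\xi+a_{\xi\xi}a_x^2)
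\]
\cite{CdV}, \cite{GS}, and integrate the last term by parts.

\section{Channel, Source, and Dual Form of Waterfilling}\label{Sec_model}
Let $0\ne p\in L^2(\R^2)$, and let $\lambda_k=s_k(\P_r)^2$. In statements about the channel or the
source, the kernel of $\P_r$ is assumed to be real, as in \cite{Ham}. The channel adds white Gaussian
noise of spectral density $\theta^2$ to $\P_rf$. The source is the response of $\P_r$ to white Gaussian
noise of spectral density $\sigma^2$. The singular value decomposition turns them into parallel
Gaussian channels with noise variances $\theta^2/\lambda_k$, and into independent Gaussian sources with
variances $\sigma^2\lambda_k$ \cite[Secs.~III, VI]{Ham}.

Let $\mu$ be the counting measure of the positive $\lambda_k$. For $S>0$ and
$0<D<\sigma^2\sum\lambda_k$, classical waterfilling gives
\begin{align}
 C&=\frac12\int\ln_+(w\lambda)\,\d\mu(\lambda),&\text{where}\quad
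 S&=\theta^2\int(w-1/\lambda)_+\,\d\mu(\lambda),\label{defC}\\
 R&=\frac12\int\ln_+(w\lambda)\,\d\mu(\lambda),&\text{where}\quad
 D&=\sigma^2\int\min\{\lambda,1/w\}\,\d\mu(\lambda).\label{defR}
\end{align}
In either problem, denote the solution $w$ of the constraint by $w_*$. Now replace $\mu$ with the
image of $\d z/2\pi$ under $|p_r|^2$. The same equations then define $C_\wf$, $R_\wf$ and a level $w_0$.
These are the integrals of \cite[Ths.~2, 3]{Ham} with the constraints imposed exactly; the parameters
used there are $\theta^2w_0/2\pi$ and $\sigma^2/(2\pi w_0)$, respectively.

The difference of the two measures is described by
\[
 \Delta_r(g)=\sum_kg(\lambda_k)-\frac1{2\pi}\int g(|p_r|^2)\,\d z .
\]
By (F2), $\Delta_r$ vanishes on the linear function $g(\lambda)=\lambda$. Define
\[
 \Psi_C(y)=\tfrac12\big[\ln_+y-(1-1/y)_+\big],\qquad
 \Psi_R(y)=\tfrac12\big[\ln_+y+\min\{y,1\}\big],
\]
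and put $\delta_C(w)=\Delta_r(\Psi_C(w\,\cdot))$, $\delta_R(w)=\Delta_r(\Psi_R(w\,\cdot))$.
Unlike $\ln_+$, both functions $\Psi$ have a Lipschitz derivative. They satisfy
\begin{equation}\label{Psi}
 0\le\Psi(y)\le\min\{y,1+\ln_+y\},\qquad 0\le y\Psi'(y)\le\tfrac12,\qquad
 |y^2\Psi''(y)|\le\tfrac12 .
\end{equation}

\begin{lemma}\label{LemDual}
We have $\delta_C(w_*)\le C-C_\wf\le\delta_C(w_0)$ and $\delta_R(w_0)\le R-R_\wf\le\delta_R(w_*)$.
\end{lemma}
\begin{IEEEproof}
Differentiation in $w$ shows that
\begin{equation}\label{dual}
 C=\min_{w>0}\Big[\int\Psi_C(w\lambda)\,\d\mu+\frac S{2\theta^2w}\Big],\qquad
 R=\max_{w>0}\Big[\int\Psi_R(w\lambda)\,\d\mu-\frac{wD}{2\sigma^2}\Big],
\end{equation}
with the extrema attained at $w_*$. The same holds for $C_\wf,R_\wf$, with the other measure and with
$w_0$. Insert the optimal level of each problem into the other one.
\end{IEEEproof}

\section{Three Szeg\H{o} Theorems}
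In this section the symbol $p$ may be any complex function in the stated class.

\subsection{Hilbert--Schmidt Filters}
Let $\hat p$ be the spreading function of $\P_1$, normalized by $\|\hat p\|_{L^2}=\|p\|_{L^2}$, and put
\[
 V_r=\frac{r^2}{2\pi}\int\big(1-\e^{-|\zeta|^2/(2r^2)}\big)|\hat p(\zeta)|^2\,\d\zeta .
\]
Dominated convergence gives $V_r=o(r^2)$. Also $V_r\le\|\nabla p\|_{L^2}^2/4\pi$.

\begin{theorem}\label{ThHS}
Let $p\in L^2$ and $g(\lambda)=f(\sqrt\lambda)$, where $f(0)=f'(0)=0$, $f'$ is Lipschitz, and
$c_1\le f''\le c_2$. Then $|\Delta_r(g)|\le\frac12(c_2-c_1)V_r$ for all $r\ge1$. In particular,
\begin{equation}\label{deltaHS}
 |\delta_C(w)|\le\tfrac{25}{24}\,wV_r,\qquad|\delta_R(w)|\le wV_r .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Use (F4) with $h=1$, and let $b(z)=\langle\P_r\phi_z,\phi_z\rangle=(p_r*G_1)(z)$. Write
$\P_r=\sum s_k\langle\cdot,f_k\rangle g_k$ and
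$m_k(z)=\frac12(|\langle\phi_z,f_k\rangle|^2+|\langle\phi_z,g_k\rangle|^2)$. Then
$|b|\le\sum s_km_k$, $\sum m_k\le1$ and $\int m_k=2\pi$. Also $|b|\le|p_r|*G_1$. If $F$ is convex and
increasing with $F(0)=0$, Jensen's inequality therefore gives
\[
 \frac1{2\pi}\int F(|b|)\le\sum_kF(s_k),\qquad \int F(|b|)\le\int F(|p_r|).
\]
For $F(s)=s^2$, the gap in the first inequality is $V_r$ and in the second it is $2\pi V_r$, by
Plancherel's theorem. Now take $F=f-c_1s^2/2$ and $F=c_2s^2/2-f$. It follows that both
\[
 \sum_kf(s_k)-\frac1{2\pi}\int f(|b|)\quad\text{and}\quad\frac1{2\pi}\int\big[f(|p_r|)-f(|b|)\big]
\]
lie in $[c_1V_r/2,\,c_2V_r/2]$. Their difference is $\Delta_r(g)$. Finally, $f(s)=\Psi_C(ws^2)$
satisfies $-w/12\le f''\le2w$, and $f(s)=\Psi_R(ws^2)$ satisfies $|f''|\le w$.
\end{IEEEproof}

\subsection{The Optimal Remainder for Schwartz Symbols}
For the rest of this section, $p=u+\i v\in\S$ with $u,v$ real. Put $a=|p|^2$ and $J=\{u,v\}$. By (F3),
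$A_h=\Op_h(p)^*\Op_h(p)$ has the real symbol
\begin{equation}\label{ah}
 a_h=a-hJ-\tfrac14h^2(\det u''+\det v'')+O_\S(h^3).
\end{equation}
Fix $\Lambda$ larger than $\max a$ and $\sup_h\|A_h\|$, and let $\Var$ denote the total variation on
$[0,\Lambda]$. Define
\begin{equation}\label{Gamma}
 \Gamma(g)=\frac1{2\pi}\int\Big[g''(a)\Big(\frac{J^2}2-\frac{\det a''}{24}\Big)
 -\frac{g'(a)}4\,(\det u''+\det v'')\Big]\d z .
\end{equation}
The key estimate is the following lemma. It allows any degeneracy of the zero set of $b$.

\begin{lemma}\label{LemKey}
Let $b$ range over a temperate family of real functions, each of which has bounded derivatives of all
orders. Let $\chi$ range over a cutoff family. Then
\[
 \E_h(b,\chi):=\tr\big[\Op_h(\chi)\,|\Op_h(b)|\big]-\frac1{2\pi h}\int\chi|b|\,\d z=O(hL_h).
\]
\end{lemma}
\begin{IEEEproof}See the Appendix.\end{IEEEproof}

\begin{theorem}\label{ThSharp}
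Let $p\in\S$ and $\tau_0>0$. There are a constant $K$ and a function $\varepsilon(r)\to0$, depending only
on $p$, $\tau_0$ and $\Lambda$, such that the following holds for every Lipschitz function $g$ on
$[0,\Lambda]$ that is a multiple of $\lambda$ on $[0,\tau_0]$.
\begin{enumerate}
\item[(a)] If $g'$ has bounded variation, then $|\Delta_r(g)|\le K\Var(g')\,r^{-2}(1+\ln r)$.
\item[(b)] If $g'$ is Lipschitz and $g''$ has bounded variation, then
$|\Delta_r(g)-r^{-2}\Gamma(g)|\le\varepsilon(r)\Var(g'')\,r^{-2}$.
\end{enumerate}
The bound in (a) is optimal: for $p=(1+2x^2)\e^{-|z|^2}$ and large $r$,
\begin{equation}\label{logsharp}
 \sup_{1/2\le\tau\le2}\big|\Delta_r\big((\,\cdot-\tau)_+\big)\big|\gtrsim r^{-2}\ln r .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Both $\Delta_r$ and $\Gamma$ vanish on linear functions, since $\int\det u''=\int\det v''=0$. So we may
assume that $g=0$ on $[0,\tau_0]$. With $\Xi_h(\tau)=\Delta_r((\,\cdot-\tau)_+)$ we then have
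\begin{equation}\label{Xi}
 \Delta_r(g)=\int\Xi_h(\tau)\,\d g'(\tau).
\end{equation}
Where $p\ne0$, let $\varphi=\arg p$. Its gradient is single-valued, and $J=\frac12\{a,\varphi\}$.

\emph{Proof of (a):} It suffices to show that $\Xi_h(\tau)=O(hL_h)$ uniformly for
$\tau\in[\tau_0,\Lambda]$, and we may assume that $h$ is small. Let $\chi\in C_c^\infty$ be real and equal
to one on $\{a\ge\tau_0/4\}$. Let $g_0\in C_c^\infty((\tau_0/2,\infty))$ equal one on $[\tau_0,\Lambda]$.
Since $(A_h-\tau)_+=g_0(A_h)(A_h-\tau)_+$, (F5) gives
\[
 \tr(A_h-\tau)_+=\tr[\Op_h(\chi)(A_h-\tau)_+]+O(h).
\]
Now use $2y_+=|y|+y$, (F2), and Lemma~\ref{LemKey} with $b=a_h-\tau$. As $a_h<\tau_0$ where $\chi\ne1$,
we obtain
\[
 \tr(A_h-\tau)_+=\frac1{2\pi h}\int(a_h-\tau)_+\,\d z+O(hL_h).
\]
It remains to replace $a_h$ with $a$. Let $Y$ be a compactly supported smooth vector field equal to
$\frac12(-\varphi_\xi,\varphi_x)$ on $\{a\ge\tau_0/4\}$. On $\{a\ge\tau_0/2\}$ we have
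$Y\cdot\nabla a=-J$ and $\operatorname{div}Y=0$. Hence the diffeomorphism $F(z)=z+hY(z)$ satisfies
$a\circ F=a_h+O(h^2)$ and $\det F'=1+O(h^2)$ on that compact set. Outside it, $a_h$ and $a\circ F$ are
less than $\tau_0$. Therefore
\[
 \int(a_h-\tau)_+=\int(a\circ F-\tau)_+\det F'+O(h^2)=\int(a-\tau)_++O(h^2),
\]
which proves (a).

\emph{Proof of (b):} First let $g$ be smooth and supported in $[\tau_0/2,\Lambda+1]$. Insert \eqref{ah}
into \eqref{smooth}. The term of first order vanishes, because
$\int g'(a)J=\frac12\int\{g(a),\varphi\}=0$. Thus $\Delta_r(g)=h\Gamma(g)+O(h^2)$ for each such $g$. By the
Banach--Steinhaus theorem there is an $N\ge1$ with
\begin{equation}\label{BS}
 |\Delta_r(g)-h\Gamma(g)|\lesssim h^2\|g\|_{C^N}.
\end{equation}

Next, for $g$ vanishing on $[0,\tau_0/2]$ we can write $\Gamma(g)=\int g''\,\d\nu$, where $\nu$ is a finite
signed measure on $[\tau_0/2,\Lambda]$. This measure has no atoms. Indeed, the term with $g'$ in
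\eqref{Gamma} contributes a bounded density. Almost everywhere on a level set $\{a=\tau\}$, $\tau>0$, we
have $\nabla a=0$ and $a''=0$, and hence also $J=0$.

Now let $g$ be as in (b), with $\Var(g'')\le1$, and extend $g''$ by zero. Let $\rho_\delta\ge0$ be a smooth
mollifier supported in $[-\delta,\delta]$, $\delta<\tau_0/2$, and let $g_\delta=g*\rho_\delta$, cut off
beyond $\Lambda$. The difference $|g''-g_\delta''|$ at $\tau\le\Lambda$ is at most the variation of $g''$ on
$[\tau-\delta,\tau+\delta]$. By \eqref{Xi}, (a) and Fubini's theorem,
\[
 |\Delta_r(g-g_\delta)|\lesssim\delta hL_h,\qquad
 |\Gamma(g-g_\delta)|\lesssim\sup_\tau|\nu|([\tau-\delta,\tau+\delta]).
\]
The supremum tends to zero with $\delta$. Also $\|g_\delta\|_{C^N}\lesssim\delta^{-N}$. The choice
$\delta=h^{1/(2N)}$ and \eqref{BS} prove (b).

\emph{Proof of \eqref{logsharp}:} Here $J=0$. The only critical point on $\{a=1\}$ is the origin, a
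saddle with $\det a''<0$. Take $g''=\rho_\delta(\,\cdot-1)$, with $g=0$ near zero. By the Morse lemma, the
integral of $\rho_\delta(a-1)$ over a small disc about the origin is $\gtrsim\ln(1/\delta)$. All other
contributions to \eqref{Gamma} are bounded. So $\Gamma(g)\gtrsim\ln(1/\delta)$ for small $\delta$. With
$\delta=h^{1/N}$, \eqref{Xi} and \eqref{BS} give
$\int\Xi_h(\tau)\rho_\delta(\tau-1)\,\d\tau\gtrsim h\ln(1/h)$.
\end{IEEEproof}

Part (a) covers all the test functions to which the Szeg\H{o} theorem is applied in \cite{Ham}, where the
remainder is $o(r^2)$.

\subsection{Polynomially High Water Levels}
When $w$ grows with $r$, the zeros of $p$ come into play.

\begin{theorem}\label{ThHigh}
Let $p\in\S$ and $M,\eta>0$. Then $|\delta_C(w)|+|\delta_R(w)|\lesssim r^{2/3+\eta}$ uniformly for
$0<w\le r^M$.
\end{theorem}
\begin{IEEEproof}
Let $g=\Psi(w\,\cdot)$, where $\Psi$ is $\Psi_C$ or $\Psi_R$, and let $h$ be small. By \eqref{Psi},
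$0\le g\lesssim L_h$ on $[0,\Lambda]$. For an affine map $T$ with $\det T>0$, put $c=p\circ T$,
$\hbar=h/\det T$, $B=\Op_\hbar(c)$, and
\[
 \mathcal G(T,\chi)=\tr[\Op_\hbar(\chi)\,g(B^*B)]-\frac1{2\pi\hbar}\int\chi\,g(|c|^2)\,\d z .
\]
This is linear in $\chi$. By (F1), $B^*B$ is unitarily equivalent to $A_h$, and
$\mathcal G(T,\chi)=\mathcal G(T\circ T',\chi\circ T')$.

\emph{Step 1: Local estimates.} Let $\hbar\le1$, let $\chi$ belong to a cutoff family, and let
$c=m\tilde c$ with $m>0$ and $\tilde c$ in a temperate family. We claim that
\begin{equation}\label{local}
 |\mathcal G|\lesssim L_h/\hbar,\qquad|\mathcal G|\lesssim wm^2/\hbar,\qquad\text{and}\qquad
 |\mathcal G|\lesssim L_h\ \text{ if }|\tilde c|\gtrsim1\text{ on }\supp\chi .
\end{equation}
The first bound follows from (F2). The second follows from $g(\lambda)\le w\lambda$ and
$\|\Op_\hbar(\chi)B^*B\|_1\lesssim m^2/\hbar$. For the third, let $z\in\supp\chi$ and
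$\lambda_z=|c(z)|^2\asymp m^2$. By (F3) and (F4),
\[
 \langle(B^*B-\lambda_z)\phi_z,\phi_z\rangle=O(\hbar\lambda_z),\qquad
 \|(B^*B-\lambda_z)\phi_z\|^2=O(\hbar\lambda_z^2).
\]
From \eqref{Psi} we get $|g'(\lambda_z)|\le1/\lambda_z$ and
\[
 |g(\lambda)-g(\lambda_z)-g'(\lambda_z)(\lambda-\lambda_z)|\lesssim L_h(\lambda-\lambda_z)^2/\lambda_z^2,
 \qquad0\le\lambda\le\Lambda .
\]
Here one uses Taylor's formula if $|\lambda-\lambda_z|\le\lambda_z/2$, and $g\lesssim L_h$ otherwise. The
spectral theorem yields $\langle g(B^*B)\phi_z,\phi_z\rangle=g(\lambda_z)+O(\hbar L_h)$. Integrate this
against $\chi(z)\,\d z/2\pi\hbar$. Since $\|\Op_\hbar(\chi*G_\hbar-\chi)\|_1\lesssim1$, the third bound
follows.

\emph{Step 2: Covering the zeros of a polynomial.} Fix a small $\epsilon>0$, put $s=1/3+\epsilon$, and
choose an integer $n$ so large that $wh^{n\epsilon-1}\le1$. Let $\mathbb D$ be the open unit disc. Let
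$\mathcal Q$ be the unit sphere, in some norm, of the complex polynomials on $\R^2$ of degree less than $n$.

Let $q\in\mathcal Q$. Its zeros lie on the real curve defined by the square-free part of $|q|^2$, and this
curve is smooth outside a finite set. Cover that set by arbitrarily small discs. The remaining zeros in
$\overline{\mathbb D}$ form a compact subset of a smooth curve. For large $k$, they can be covered by
$O(k)$ ellipses with axes of order $k^{-1}$ and $k^{-2}$. As $k\cdot k^{-3s}\to0$, the zeros of $q$ in
$\overline{\mathbb D}$ are covered by finitely many sets $T_i(\mathbb D)$, where the $T_i$ are affine maps
with positive determinant and
\begin{equation}\label{cover}
 |T_i(0)|\le2,\qquad\|T_i'\|\le\tfrac12,\qquad\sum_i(\det T_i)^s\le\tfrac12 .
\end{equation}
Choose $0\le\vartheta_i\in C_c^\infty(T_i(\mathbb D))$ with $\sum\vartheta_i\le1$, the sum being one near
these zeros. Put $\vartheta_0=1-\sum\vartheta_i$. On $\overline{\mathbb D}\cap\supp\vartheta_0$, the moduli
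of $q$ and of all nearby polynomials have a positive lower bound. By compactness, finitely many systems
$(T_i,\vartheta_i)$ and a single lower bound serve for all $q\in\mathcal Q$. Let $\hbar_0\in(0,1)$ be a
lower bound for all the determinants that occur.

\emph{Step 3: Iteration.} Let $\chi_\infty(z)=1-\chi_0(h^\epsilon z)$, where $\chi_0\in C_c^\infty$ has
values in $[0,1]$ and equals one on $\mathbb D$. For every $N$ the family $h^{-\epsilon N}\chi_\infty$ is
temperate. So $\|\Op_h(\chi_\infty)A_h\|_1$ and $\int\chi_\infty a$ are smaller than any power of $h$.
Because $g(\lambda)\le w\lambda$, the contribution of $\chi_\infty$ to $\Delta_r(g)$ is $O(1)$.

Split $1-\chi_\infty$ by a lattice partition of unity of mesh $h^\epsilon$. This gives $O(h^{-4\epsilon})$
terms $\mathcal G(T_0,\chi)$, where $T_0\zeta=z_0+h^\epsilon\zeta$ and $\chi\in C_c^\infty(\mathbb D)$ belongs
to a cutoff family, with $0\le\chi\le1$. Each of these terms is the root of a tree, whose nodes are terms
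$\mathcal G(T_0\circ T,\chi)$ with $T$ a composition of maps from Step~2. By Taylor's formula for
$p\circ T_0$ and by \eqref{cover}, at each node
\[
 p\circ T_0\circ T=mq+h^{n\epsilon}\varrho,\qquad m\ge0,\quad q\in\mathcal Q,
\]
where $\varrho$ ranges over a temperate family. We proceed as follows.
\begin{itemize}
\item If $\hbar>\hbar_0$, we stop and use the first bound in \eqref{local}.
\item If $m\le h^{n\epsilon/2}$, we stop and use the second bound, with $h^{n\epsilon/2}$ in place of $m$.
It is $O(1)$, since $\hbar\ge h$.
\item Otherwise we write $\chi=\chi\vartheta_0+\sum\chi\vartheta_i$, with the system belonging to $q$. The
third bound applies to $\chi\vartheta_0$. The other terms are the children
$\mathcal G(T_0\circ T\circ T_i,(\chi\vartheta_i)\circ T_i)$.
\end{itemize}
All nodes have $\hbar\le1$. Their cutoffs form a cutoff family. Indeed, each is a product of functions
with values in $[0,1]$, and the derivatives of positive order of the $j$th factor from the end are
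$O(2^{-j})$ by \eqref{cover}; so Leibniz' rule gives bounds independent of the number of factors.
Consequently, each node contributes $O(L_h)$.

By \eqref{cover}, the sum of $(\det T)^s$ over a tree is at most $2$. Since $\hbar\le1$, every node has
$\det T\ge h$. A tree therefore has at most $2h^{-s}$ nodes, and
$|\Delta_r(g)|\lesssim h^{-1/3-5\epsilon}L_h$. Take $\epsilon<\eta/10$.
\end{IEEEproof}

\section{Waterfilling Theorem for the Channel}
Put $\Gamma_C(w)=\Gamma(\Psi_C(w\,\cdot))$. Explicitly, with $a=|p|^2$,
\[
 \Gamma_C(w)=\frac1{4\pi}\int_{\{wa>1\}}\Big[\frac{2-wa}{wa^3}\Big(\frac{J^2}2-\frac{\det a''}{24}\Big)
 -\frac{wa-1}{4wa^2}(\det u''+\det v'')\Big]\d z .
\]

\begin{theorem}\label{ThC}
As $r\to\infty$, the capacity of the LTV channel satisfies the following.
\begin{enumerate}
\item[(a)] If $p\in L^2$ and $S=O(r^2)$, then $C=C_\wf+O(V_r)$. The error is always $o(r^2)$, and it is
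$O(1)$ if $\nabla p\in L^2$.
\item[(b)] If $p\in\S$ and $S=O(r^2)$, then $w_0$ and $\Gamma_C(w_0)$ are bounded and
\[
 C=C_\wf+\Gamma_C(w_0)\,r^{-2}+o(r^{-2}).
\]
\item[(c)] If $p\in\S$ and $S=O(r^M)$ for some $M$, then $C=C_\wf+O(r^{2/3+\eta})$ for every $\eta>0$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Let $\Sigma(w)=(2\pi)^{-1}\int(w-1/a)_+\,\d z$, so that $S=\theta^2r^2\Sigma(w_0)$. Since $p\ne0$, we have
$\Sigma(w)\gtrsim w$ for large $w$. Hence
\begin{equation}\label{w0}
 w_0\lesssim1+S/r^2 .
\end{equation}

(a) Here $w_0$ is bounded. By Lemma~\ref{LemDual} and \eqref{deltaHS}, $C\le Kr^2$ for some $K$. Choose $W$
with $(2\pi)^{-1}\int\Psi_C(Wa)>K$. For large $r$, \eqref{deltaHS} and \eqref{dual} give
\[
 \sum\Psi_C(W\lambda_k)>Kr^2\ge C\ge\sum\Psi_C(w_*\lambda_k).
\]
Thus $w_*<W$. Now apply Lemma~\ref{LemDual} and \eqref{deltaHS} again.

(b) Both levels lie in a fixed interval $(0,W]$. By Theorem~\ref{ThSharp}(b) with $\tau_0=1/W$, we have
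$\delta_C(w)=r^{-2}\Gamma_C(w)+o(r^{-2})$ uniformly on this interval. By Lemma~\ref{LemDual}, it remains
to show that $\Gamma_C(w_*)-\Gamma_C(w_0)\to0$. Theorem~\ref{ThSharp}(a), applied to $(w_*-1/\lambda)_+$,
gives $\Sigma(w_*)-\Sigma(w_0)\to0$. The function $\Gamma_C$ is continuous, because the measure $\nu$ in
the proof of Theorem~\ref{ThSharp} has no atoms. Both $\Gamma_C$ and $\Sigma$ vanish for $w\le1/\max a$,
and beyond that point $\Sigma$ is continuous and strictly increasing. Hence $\Gamma_C$ is a uniformly
continuous function of $\Sigma$ on $(0,W]$, and the claim follows.

(c) By (F4), $\sqrt{\lambda_0}\ge\max|p*G_h|\gtrsim1$ for large $r$. So
$w_*\le1/\lambda_0+S/\theta^2$ is polynomially bounded, as is $w_0$ by \eqref{w0}. Apply
Lemma~\ref{LemDual} and Theorem~\ref{ThHigh}.
\end{IEEEproof}

\begin{example}\label{ExGauss}
Take the Gaussian symbol $p=\e^{-|z|^2/2}$ and $S=2\pi r^2\theta^2\,\mathrm{SNR}$, as in
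\cite[Example~1]{Ham}. With $t=|z|^2$ and $H(t)=g(\e^{-t})$, integration by parts in \eqref{Gamma} gives
\[
 \Gamma(g)=\tfrac18H(0)+\tfrac1{12}H'(0)-\tfrac1{24}\int_0^\infty H(t)\,\d t .
\]
The number $y=\ln w_0>0$ solves $(y-1)\e^y+1=4\pi\,\mathrm{SNR}$, and Theorem~\ref{ThC}(b) becomes
\[
 C=\frac{r^2y^2}8+\frac{8y-y^2-12(1-\e^{-y})}{96\,r^2}+o(r^{-2}).
\]
The second term does not vanish identically, so the order $r^{-2}$ is attained. For $r=2$ and
$\mathrm{SNR}=100$, the first term is $15.723$ nats, the two terms together give $15.727$, and the exact
capacity is $15.728$.
\end{example}

\section{Reverse Waterfilling Theorem for the Source}
Put $\Gamma_R(w)=\Gamma(\Psi_R(w\,\cdot))$. Recall that $D=\Omega(r^2)$ means $\liminf D/r^2>0$.

\begin{theorem}\label{ThR}
As $r\to\infty$, the rate distortion function of the source satisfies the following.
\begin{enumerate}
\item[(a)] If $p\in L^2$ and $D=\Omega(r^2)$, then $R=R_\wf+O(V_r)$.
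\item[(b)] If $p\in\S$ and $D=\Omega(r^2)$, then $w_0$ and $\Gamma_R(w_0)$ are bounded and
$R=R_\wf+\Gamma_R(w_0)\,r^{-2}+o(r^{-2})$.
\item[(c)] If $p\in\S$ and $1/D=O(r^M)$ for some $M$, then $R=R_\wf+O(r^{2/3+\eta})$ for every $\eta>0$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
(a) Let $D\ge c\sigma^2r^2$ with $c>0$. By dominated convergence, $\int\Psi_R(wa)=o(w)$ as $w\to\infty$.
Choose $W$ with $(2\pi)^{-1}\int\Psi_R(Wa)<cW/4$. By \eqref{deltaHS}, for large $r$ the function maximized in
\eqref{dual} is negative at $W$, and so is its counterpart for $R_\wf$. Both functions are concave and
vanish at $w=0$. Hence $w_*,w_0<W$, and Lemma~\ref{LemDual} with \eqref{deltaHS} proves (a).

(b) Repeat the proof of Theorem~\ref{ThC}(b) with $\Sigma(w)=(2\pi)^{-1}\int\min\{a,1/w\}\,\d z$. For
$w\le1/\max a$, this function is constant and $\Gamma_R=0$. Beyond that point, $\Sigma$ is continuous and
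strictly decreasing.

(c) We have $\min\{\lambda,1/w\}\le\sqrt{\lambda/w}$, and both $\|\P_r\|_1$ and $\int|p_r|$ are $O(r^2)$.
So \eqref{defR} gives $w_*,w_0\lesssim r^4/D^2$. Apply Lemma~\ref{LemDual} and Theorem~\ref{ThHigh}.
\end{IEEEproof}

\section{Limits of Time--Frequency Waterfilling}
We now show that neither the exponent nor the range in part (c) of Theorems~\ref{ThC} and~\ref{ThR} can be
improved. The symbols below are real and radial, so the filters have real kernels.

\begin{theorem}\label{ThLimits}
\begin{enumerate}
\item[(a)] Let $p=(|z|^2-1)^3\e^{-|z|^2}$. There are functions $S(r)$ and $D(r)$, with $S$ and $1/D$
polynomially bounded, such that $C-C_\wf\gtrsim r^{2/3}$ and $R-R_\wf\gtrsim r^{2/3}$ for large $r$.
\item[(b)] If $\limsup\ln S(r)/\ln r=\infty$, there is a $p\in C_c^\infty$ for which $C/C_\wf$ and
$(C-C_\wf)/r^2$ both tend to infinity along a sequence $r_j\to\infty$. The same holds for $R$ and $R_\wf$ if
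$\limsup\ln(1/D(r))/\ln r=\infty$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
(a) By Mehler's formula \cite{Folland} (cf.\ \cite[Example~1]{Ham}), the operator
$\Op_h(\e^{-\beta|z|^2})$ is diagonal in a Hermite basis independent of $\beta$. For $\beta h<1$, its
eigenvalues are $\e^{-\psi}$ at the points $t=(2k+1)h$, where
\[
 \psi=\frac th\operatorname{artanh}(\beta h)+\frac12\ln(1-\beta^2h^2).
\]
Apply $(-\partial_\beta-1)^3$ at $\beta=1$. The eigenvalues of $\Op_h(p)$ are the values at the same points of
\[
 \pi_h(t)=\e^{-\psi}\big[(\psi_\beta-1)^3-3(\psi_\beta-1)\psi_{\beta\beta}+\psi_{\beta\beta\beta}\big].
\]
Here $\psi_\beta-1=(t-1)/(1-h^2)$, $\psi_{\beta\beta}=O(h^2(1+t))$ and
$\psi_{\beta\beta\beta}=2th^2+O(h^4(1+t))$. Thus, for $0\le t\le10L_h$,
\begin{equation}\label{pih}
 \pi_h(t)=\e^{-t}\big[(t-1)^3+2h^2+O\big(h^2L_h^3(|t-1|+h^2)\big)\big].
\end{equation}
Put $\pi_0(t)=(t-1)^3\e^{-t}$. Let $w=\e^2\kappa h^{-4}$ with $\kappa>0$ fixed, and let
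$F(s)=\Psi(ws^2)$, where $\Psi$ is $\Psi_C$ or $\Psi_R$. The function $\pi_h$ is a cubic polynomial times an
exponential. So $F\circ\pi_h$ is monotone on each of a bounded number of intervals, and it is $O(L_h)$.
Comparing the sum with an integral, we find
\[
 \Delta_r(\Psi(w\,\cdot))=\frac1{2h}\int_0^\infty\big[F(\pi_h)-F(\pi_0)\big]\d t+O(L_h).
\]
The range $t>10L_h$ contributes $O(1)$, since $F(s)\le ws^2$. In the remaining range substitute
$t=1+h^{2/3}y$. By \eqref{pih}, $w\pi_h^2\to\kappa(y^3+2)^2$ and $w\pi_0^2\to\kappa y^6$ locally uniformly in
$y$. By \eqref{Psi}, $|F(s)-F(s')|\le|\ln|s/s'||$. So the integrand is $O(y^{-2})$ for large $|y|$,
uniformly in $h$. Dominated convergence gives
\[
 \lim_{h\to0}2h^{1/3}\Delta_r(\Psi(w\,\cdot))=I(\kappa):=
 \int_\R\big[\Psi(\kappa(y^3+2)^2)-\Psi(\kappa y^6)\big]\d y .
\]
The last integrand is dominated by $|\ln|1+2y^{-3}||$. Hence, as $\kappa\to\infty$,
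\[
 I(\kappa)\to\int_\R\ln|1+2y^{-3}|\,\d y=2^{1/3}\sqrt3\,\pi>0 .
\]
Fix a large $\kappa$. Then $\delta_C(w),\delta_R(w)\gtrsim r^{2/3}$. For the channel, choose $S$ so that
$w_*=w$; then $S\le\theta^2w^2\sum\lambda_k$. For the source, choose $D$ so that $w_0=w$; then
$D\gtrsim r^2/w$. Lemma~\ref{LemDual} proves (a).

(b) Fix a nonzero real radial $\chi\in C_c^\infty(\mathbb D)$ and put $B_r=\Op_1(\chi(r^2\,\cdot))$. By (F2),
\[
 \|B_r\|\lesssim r^{-4},\qquad\|B_r\|_2^2\asymp r^{-4},\qquad\|B_r\|_1\lesssim r^2 .
\]
Let $n=\lceil r^3\rceil$. The first $2n$ singular values contribute $O(r^{-5})$ to $\|B_r\|_2^2$, and the
others contribute at most $s_{2n}(B_r)\|B_r\|_1$. Hence $s_{2n}(B_r)\ge2r^{-7}$ for large $r$. For any compact
operator $Q$ and any $\epsilon>0$, Ky Fan's inequality gives
\[
 2\epsilon s_{2n}(B_r)\le s_n(Q+\epsilon B_r)+s_n(Q-\epsilon B_r).
\]
So one of the two terms on the right is at least $2\epsilon r^{-7}$.

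Choose large numbers $r_j\ge2^j$ with $S(r_j)\ge r_j^{4j+40}$, and put
\[
 p(z)=\sum_{j\ge1}\pm\,r_j^{-j}\chi(r_j^3z).
\]
For any choice of signs, $p$ is smooth and supported in $\mathbb D$. At $r=r_j$, the $j$th term gives the
operator $\pm r^{-j}B_r$. Select its sign by the preceding observation, with $Q$ the sum of the earlier
terms. If the sequence grows fast enough, the later terms have total norm at most $r^{-j-7}$, by (F2). Thus
$s_n(\P_r)\ge r^{-j-7}$ at $r=r_j$. Sharing the energy equally among the first $n$ subchannels yields
\[
 C\ge\frac n2\ln\Big(1+\frac{S\,r^{-2j-14}}{n\theta^2}\Big)\gtrsim r^3\ln S .
\]
On the other hand, $p_r$ is supported in a set of area $\pi r^2$. By \eqref{w0}, $C_\wf\lesssim r^2\ln S$.

For the source, choose $D(r_j)\le r_j^{-4j-40}$ instead. By \eqref{defR}, $w_*\ge\sigma^2/D$ and
$w_0\le\sigma^2r^2/(2D)$. Hence $R\gtrsim r^3\ln(1/D)$, while $R_\wf\lesssim r^2\ln(1/D)$.
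\end{IEEEproof}

\section{Conclusion}
For Schwartz symbols and energies of order $r^2$, time--frequency waterfilling is accurate to order
$r^{-2}$, and the leading error is given by \eqref{Gamma} at every water level. This accounts for the
accuracy observed in \cite{Ham}. The formula is asymptotically valid for all Schwartz symbols exactly when the
energy grows at most polynomially, and in that range the optimal error exponent is $2/3$. The
corresponding statements hold for the source. We have not decided whether $\eta$ can be dropped from
Theorem~\ref{ThHigh}, nor found the least smoothness that guarantees the order $r^{-2}$.

\appendix[Proof of Lemma \ref{LemKey}]
The quantity $\E_h(b,\chi)$ is linear in $\chi$ and satisfies $\E_h(cb,\chi)=|c|\E_h(b,\chi)$ for real
constants $c$. By (F1), $\E_h(b,\chi)=\E_{h/\det T}(b\circ T,\chi\circ T)$. Since
$\|\Op_h(\chi)\Op_h(b)\|_1\lesssim1/h$, we also have the \emph{trivial bound} $\E_h=O(1/h)$.

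\subsection{Changing the Symbol}
For $c$ in a cutoff family, put $N_h(c)=\|\Op_h(c)\|_1-(2\pi h)^{-1}\int|c|$. We first show that, for $\psi$
in a cutoff family,
\begin{equation}\label{A1}
 \E_h(b,\psi^2)=N_h(\psi^2b)+O(h).
\end{equation}
Let $B=\Op_h(b)$ and $Q=\Op_h(\psi)$. Splitting $B$ into its positive and negative parts gives the first
inequality in
\[
 \tr(Q^2|B|)\ge\|QBQ\|_1\ge\tr(\sgn(B)\,QBQ)
 =\tr(Q^2|B|)-\tfrac12\tr\big(\sgn(B)\,[Q,[Q,B]]\big).
\]
By (F3), the operators $[Q,[Q,B]]$, $QBQ-\Op_h(\psi^2b)$ and $(Q^2-\Op_h(\psi^2))B$ have symbols
$O_\S(h^2)$. Their trace norms are therefore $O(h)$. As $|B|=B\sgn B$, this proves \eqref{A1}.

Next let $\Theta(x,\xi)=(x,\xi+\gamma(x))$, where $\gamma$ ranges over a bounded set of real functions in
$C_c^\infty(\R)$. Then
\begin{equation}\label{A2}
 N_h(c\circ\Theta)=N_h(c)+O(h).
\end{equation}
To see this, let $\gamma_1'=\gamma$ and write
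$\gamma_1(x+s/2)-\gamma_1(x-s/2)=s\gamma(x)+s^3\gamma_2(x,s)$; all derivatives of $\gamma_2$ are bounded. The
kernel of $\Op_h(c)$ at $(x+hy/2,\,x-hy/2)$ is $h^{-1}k(x,y)$, where $k\in\S$ is a partial Fourier transform
of $c$. Conjugation by $\e^{\i\gamma_1/h}$ multiplies $k$ by
$\exp(-\i y\gamma(x)-\i h^2y^3\gamma_2(x,hy))$. Passing to $c\circ\Theta$ multiplies $k$ by
$\exp(-\i y\gamma(x))$. The two resulting symbols differ by $O_\S(h^2)$, which proves \eqref{A2}.

Now let $\tilde b$ range over a family as in the lemma. Suppose that $b\circ\Theta=f\tilde b$ in a
neighborhood of fixed width of $\supp(\chi\circ\Theta)$, where $f\gtrsim1$ has uniformly bounded derivatives.
Then
\begin{equation}\label{A3}
 \E_h(b,\chi)=\E_h\big(\tilde b,\,f\cdot(\chi\circ\Theta)\big)+O(h).
\end{equation}
Indeed, $\chi=\psi^2(K+\chi)-K\psi^2$, where $K$ is a large constant and $\psi=1$ on $\supp\chi$. So $\chi$ is
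a difference of squares of two cutoffs supported near $\supp\chi$. For each of them apply \eqref{A1},
\eqref{A2}, and \eqref{A1} again. In particular, at a cost $O(h)$ we may alter $b$ at a fixed distance from
$\supp\chi$.

\subsection{Normal Forms}
We say that $(b,\chi)$ has \emph{type} $k$ if $\sum_{|\alpha|\le k}|\partial^\alpha b|\gtrsim1$ on
$\supp\chi$. We say that it is in \emph{normal form of order} $k\ge1$ if there is a square $U$ of fixed size,
centered at the origin, such that $\supp\chi\subset\frac12U$ and
\[
 \partial_\xi^{k-1}b(x,0)=0,\qquad|\partial_\xi^kb|\gtrsim1\qquad\text{on }U .
\]

At a cost $O(h)$, type $k$ reduces to a bounded number of pairs that have type $k-1$ or are in normal form of
order $k$. To see this, split $\chi$ into pieces supported in discs of a small fixed radius $\epsilon$,
centered at points $z_0\in\supp\chi$. If $\sum_{|\alpha|<k}|\partial^\alpha b(z_0)|\ge\sqrt\epsilon$, the piece
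has type $k-1$. Otherwise, after a translation and a rotation, $z_0=0$,
$|\partial_\xi^{k-1}b(0)|\lesssim\sqrt\epsilon$, and $|\partial_\xi^kb|\gtrsim1$ on a square independent of
$\epsilon$. The implicit function theorem gives $\gamma$ with $|\gamma(0)|\lesssim\sqrt\epsilon$ and
$\partial_\xi^{k-1}b(x,\gamma(x))=0$ on an interval independent of $\epsilon$. Extend $\gamma$ with compact
support and apply \eqref{A3} with $\tilde b=b\circ\Theta$.

For type 0, we have locally $b=\pm f\cdot1$ with $f\gtrsim1$. In the normal form of order 1, we have
$b=\pm f\tanh\xi$ on $U$. If $\tilde b$ depends on $\xi$ alone, then $|\Op_h(\tilde b)|=\Op_h(|\tilde b|)$, so
$\E_h(\tilde b,\cdot)=0$ by (F2). Hence \eqref{A3} gives
\begin{equation}\label{type1}
 \E_h(b,\chi)=O(h)\qquad\text{for type 1}.
\end{equation}

\subsection{Decomposition into Cells}
Cut $b$ off outside a large disc and multiply it by a small constant. We may then assume that each derivative
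of $b$ is uniformly bounded on $\R^2$, and that those of order at most three are bounded by one. Fix
$m\in\{1,\frac32,2\}$ and $d\in\{2,3,4\}$. Put $[\alpha]=\alpha_1+m\alpha_2$ and
\[
 \ell(z)=\max\Big\{h^{1/(1+m)},\ \max_{[\alpha]<d}|\partial^\alpha b(z)|^{1/(d-[\alpha])}\Big\}\le1 .
\]
With $\ell=\ell(z)$, define
\[
 T_z(\zeta)=z+(\ell\zeta_1,\ell^m\zeta_2),\qquad b^z=\ell^{-d}\,b\circ T_z,\qquad
 h^z=h/\ell^{1+m}\in[h,1].
\]
The derivatives of $b^z$ with $[\alpha]<d$ are at most one at the origin. Those with $[\alpha]\ge d$ are
uniformly bounded on $\R^2$. By Taylor's formula, the $b^z$ form a temperate family. Moreover, either $h^z=1$,
or $|\partial^\alpha b^z(0)|=1$ for some $[\alpha]<d$.

The ratio $\ell(T_z\zeta)/\ell(z)$ is the function $\ell$ formed from $b^z$ and $h^z$, evaluated at $\zeta$. So
there is a $c_0>0$ with
\begin{equation}\label{slow}
 \tfrac12\le\ell(T_z\zeta)/\ell(z)\le2\qquad(|\zeta|\le c_0).
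\end{equation}
Thus the metric $\ell^{-2}\d x^2+\ell^{-2m}\d\xi^2$ is slowly varying. By \cite[Th.~1.4.10]{Hor1}, for every
small fixed $\rho>0$ there are \emph{cells} $T_{z_j}(\{|\zeta|<\rho\})$ of bounded overlap, and a subordinate
partition of unity $\vartheta_j$, such that the functions $\chi_j=(\chi\vartheta_j)\circ T_{z_j}$ form a cutoff
family. We keep only the finitely many cells that meet $\supp\chi$. With $h_j=h^{z_j}$,
\[
 \E_h(b,\chi)=\sum_j\ell(z_j)^d\,\E_{h_j}(b^{z_j},\chi_j).
\]
By \eqref{slow}, $\ell(z_j)^dh_j$ is comparable to the integral of $h\ell^{d-2-2m}$ over the $j$th cell.
Therefore, if $|\E_{h_j}(b^{z_j},\chi_j)|\lesssim Xh_j$ for a collection of cells with union $\Omega$, their
total contribution is
\begin{equation}\label{sum}
 \lesssim Xh\int_\Omega\ell^{\,d-2-2m}\,\d z .
\end{equation}
If $h_j=1$, we can take $X=1$ by the trivial bound; we call such a cell trivial. On every other cell,
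$|\partial^\alpha b^{z_j}|\ge\frac12$ for some $[\alpha]<d$, provided that $\rho$ is small. For $m=1$ such a
cell has type $d-1$. Note also that $L_{h_j}\le L_h$.

\subsection{Cells of a Normal Form}
Let $(b,\chi)$ be in normal form of order $k\in\{2,3\}$, and take $d=km$. For small $\rho$, all cells lie in
$\frac34U$. Put $\ell_0(x)=\ell(x,0)$. On $U$ we have $\ell^m\ge|\partial_\xi^{k-1}b|\gtrsim|\xi|$. If
$|\xi|\le c_0\max\{\ell,\ell_0\}^m$, then $\ell\asymp\ell_0$ by \eqref{slow}. These two facts give
\begin{equation}\label{ell}
 \ell^m\asymp\ell_0^m+|\xi|\qquad\text{on }U .
\end{equation}
For a constant $K>0$, let $Z=\{z\in U:|\xi|<K\ell_0(x)^m\}$. By \eqref{ell},
\begin{equation}\label{ints}
 \int_U\ell^{-m}\,\d z\lesssim L_h,\qquad\int_Z\ell^{-m}\,\d z\lesssim1 .
\end{equation}

\emph{Cells not contained in $Z$ have type 1.} On $U\setminus Z$ we have $|\xi|\gtrsim\ell^m$. If $k=2$, then
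$|b_\xi|\gtrsim|\xi|\gtrsim\ell^{d-m}$ there, for any fixed $K$. If $k=3$, Taylor's formula gives
$|b_\xi|\ge c\xi^2-\ell_0^{2m}$ with $c>0$. For large $K$ we again get $|b_\xi|\gtrsim\ell^{d-m}$. So the
derivative of $b^{z_j}$ in the second variable is $\gtrsim1$ at one point of the cell. It is $\gtrsim1$ on the
whole cell once $\rho$ is small compared with the constants determined by $K$.

\emph{Cells contained in $Z$, for $k=2$.} Take $K\le c_0$. Rescale such a cell by $T_{z'}$ instead of
$T_{z_j}$, where $z'$ is the projection of $z_j$ onto the $x$-axis. By \eqref{slow},
$\ell(z')\asymp\ell(z_j)$, so \eqref{sum} is unaffected. The new cutoff is supported in $|\zeta|\le K+4\rho$.
Since $d=2m$, the symbol $b^{z'}$ satisfies the conditions of the normal form of order 2 on a square $U'$ whose
size is independent of $K$ and $\rho$. In particular, $\partial_x^i\partial_\xi b^{z'}(0)=0$ for all $i$. Hence
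either $h^{z'}=1$, or $|\partial_x^ib^{z'}(0)|=1$ for some $i<d$. Shrinking $U'$, we get
$|\partial_x^ib^{z'}|\ge\frac12$ on $U'$ in the latter case. Choose $K$ and then $\rho$ so small that the cutoff
is supported in $\frac12U'$. The cell is then trivial, or has type 1, or is in normal form of order 2 with
$|\partial_x^ib^{z'}|\gtrsim1$ for some $2\le i<d$.

\subsection{Completion of the Proof}
We establish the bound $O(hL_h)$ in five successive cases. Each uses \eqref{type1}, \eqref{sum} and the
earlier cases.

\emph{Case 1: Normal form of order 2, with $|b_{xx}|\gtrsim1$ on $U$.} Take $(m,d)=(1,2)$. Every cell is trivial
or has type 1. We have $\ell^2\gtrsim h+b_x^2+\xi^2$. Using $b_x$ as a variable in place of $x$, we find
$\int_U\ell^{-2}\lesssim L_h$.

\emph{Case 2: Normal form of order 2, with $|b_{xxx}|\gtrsim1$ on $U$.} Take $(m,d)=(\frac32,3)$. Every cell is
trivial, has type 1, or falls under Case~1, so we can take $X=L_h$. We have $\ell\gtrsim|b_{xx}|+|\xi|^{2/3}$.
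Using $b_{xx}$ as a variable in place of $x$, we find
$\int_U\ell^{-2}\lesssim\int_{|\xi|\lesssim1}|\xi|^{-2/3}\,\d\xi\lesssim1$.

\emph{Case 3: Normal form of order 2.} Take $(m,d)=(2,4)$, so that $d-2-2m=-m$. Cells not contained in $Z$ allow
$X=1$. Cells contained in $Z$ allow $X=L_h$, by Cases 1 and 2. By \eqref{ints}, each group contributes
$O(hL_h)$. This proves the lemma for type 2.

\emph{Case 4: Normal form of order 3.} Take $(m,d)=(1,3)$, so that again $d-2-2m=-m$. Cells not contained in $Z$
allow $X=1$. The other cells are trivial or have type 2, so they allow $X=L_h$. Apply \eqref{ints} as before.
This proves the lemma for type 3.

\emph{Case 5: Arbitrary $b$.} Take $(m,d)=(1,4)$. Every cell is trivial or has type 3, so we can take $X=L_h$.
The integrand in \eqref{sum} equals one, and the cells lie in a fixed disc. Hence $\E_h(b,\chi)=O(hL_h)$.
\hfill\IEEEQED

\end{document}
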